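# Projectivity of C\*-algebras relative to von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadwin and Shulman introduced three variants of projectivity, in which the target of the surjection, its source, or both are von Neumann algebras. We characterize C\*-W\*-projectivity for all separable subhomogeneous C\*-algebras, W\*-C\*-projectivity for all separable C\*-algebras whose irreducible representations are finite-dimensional, and W\*-W\*-projectivity for all separable C\*-algebras.

## 1. Introduction

Homomorphisms are \*-homomorphisms, not necessarily unital, and ideals are norm closed. Consider the property that every homomorphism $A\to Q$ lifts along every surjective homomorphism $q:B\to Q$. Following [HS1], the C\*-algebra $A$ is

- *C\*-W\*-projective* if this holds whenever $Q$ is a von Neumann algebra;
- *W\*-C\*-projective* if it holds whenever $B$ is a von Neumann algebra;
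- *W\*-W\*-projective* if it holds whenever both are.

The unital versions used in [HS1] reduce to these. Let $A^+$ denote $A$ with a new unit adjoined. Unitizing and restricting shows that $A$ has one of the three properties if and only if $A^+$ has its unital version. Moreover, an algebra $D$ with a unital version has a character, as one sees by lifting along $D^{**}\oplus\mathbb C\to D^{**}$. So $D$ has the form $A^+$.

### Previous results

The best results I know on these notions are those of [HS1]. Here $K$ is a compact metric space.

1. In the unital category, $C(K)$ is C\*-W\*-projective if and only if $K$ is a Peano continuum, that is, connected and locally connected. In that case $C_0(K\setminus\{x\})\otimes M_n$ is C\*-W\*-projective. Whether the property always passes from $A$ to $M_n(A)$ is left open.
2. Finite-dimensional algebras are W\*-C\*-projective. For $C(K)$, total disconnectedness is sufficient, and $\dim K\le1$ is necessary when $K$ is a Peano continuum. The commutative case is left open.
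3. Separable subhomogeneous algebras are W\*-W\*-projective.

There are also results on related problems. For $\dim K\le1$, Enders and Shulman [ES] showed that all homomorphisms from $C(K)$ to the Calkin algebra lift if and only if $\operatorname{Hom}(\check H^1(K;\mathbb Z),\mathbb Z)=0$. Eilers, Loring and Pedersen [ELP] treated a class of subhomogeneous algebras with one-dimensional spectrum. They approximated homomorphisms into real rank zero algebras by homomorphisms with finite-dimensional range, when a K-theoretic obstruction vanishes. Lifting from tracial ultraproducts is studied in [HS2].

### New results

Let $R_n(A)=\operatorname{Hom}(A,M_n)$, with the topology of pointwise convergence.

**Theorem A.** *Let $A$ be separable, with all irreducible representations of dimension at most $N$. Then $A$ is C\*-W\*-projective if and only if $R_1(A),\dots,R_N(A)$ are Peano continua.*

*Moreover, let $A_1,A_2,\dots$ be separable, subhomogeneous and C\*-W\*-projective, and let $q:B\to M$ be a surjection onto a von Neumann algebra. Then homomorphisms $\phi_i:A_i\to M$ with pairwise commuting ranges have lifts with pairwise commuting ranges.*

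The case $N=1$ is the characterization in [HS1]. We also answer the question about $M_n(A)$ for all separable $A$ (Corollary 2.2).

Let $X_n(A)$ be the space of equivalence classes of $n$-dimensional irreducible representations of $A$.

**Theorem B.** *Let $A$ be separable, with all irreducible representations finite-dimensional. Their dimensions need not be bounded. The following are equivalent.*

- *(a) $A$ is W\*-C\*-projective.*
- *(b) $K_1(A/J)$ is a torsion group for every ideal $J$.*
- *(c) $\dim X_n(A)\le1$ for all $n$, and $K_1(A)$ is a torsion group.*
- *(d) $A$ has stable rank one, and $K_1(A)$ is a torsion group.*

When $\dim K\le1$, the group $K^1(K)\cong\check H^1(K;\mathbb Z)$ is torsion-free. So Theorem B settles the commutative problem, in either category:
$$C(K)\text{ is W*-C*-projective}\iff \dim K\le1\ \text{ and }\ \check H^1(K;\mathbb Z)=0 .$$
For example, the pseudo-arc qualifies. The dyadic solenoid does not, although by [ES] the Calkin algebra cannot detect this.

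Call $A$ *stable for* a class of tracial von Neumann algebras if every homomorphism from $A$ to a tracial ultraproduct $\prod^\omega(N_k,\tau_k)$ of a sequence in the class lifts to $\prod N_k$.

**Theorem C.** *For every separable C\*-algebra $A$ the following are equivalent.*

- *(a) $A$ is W\*-W\*-projective.*
- *(b) $A$ is stable for all tracial von Neumann algebras.*
- *(c) $A$ is stable for finite factors.*

**Corollary D.** *Every separable type I algebra is W\*-W\*-projective, and so is every separable algebra without tracial states. A separable nuclear algebra $A$ is W\*-W\*-projective if and only if each tracial state is a weak\* limit of traces $\mathrm{tr}_n\circ\pi$ with $\pi\in R_n(A)$. For a countable amenable group $\Gamma$, the algebra $C^*(\Gamma)$ is W\*-W\*-projective if and only if $\Gamma$ is Hilbert–Schmidt stable.*

Theorems A and B do not hold for arbitrary separable algebras. The cone over the compact operators has $R_n=\{0\}$ for all $n$, whereas separable C\*-W\*-projective algebras are residually finite-dimensional [HS1]. The CAR algebra satisfies B(d), but by Corollary D it is not even W\*-W\*-projective.

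### Notation

Given a separable $A$, fix self-adjoint elements $a_j$ with dense linear span and $\|a_j\|\le2^{-j}$. For linear contractions on $A$ put
$$d(\alpha,\beta)=\sup_j\|\alpha(a_j)-\beta(a_j)\|.$$
This metric induces pointwise norm convergence, and each $\operatorname{Hom}(A,B)$ is complete.

Let $P$ be the universal C\*-algebra generated by contractions $x_1,x_2,\dots$. It is projective because contractions lift. We also use Loring's results [L] that cones over finite-dimensional algebras are projective, and that matrix algebras over separable projective algebras are projective.

## 2. C\*-W\*-projectivity

**Lemma 2.1.** *A separable $A$ is C\*-W\*-projective if and only if the inclusion $\iota:A\to A^{**}$ factors through a projective algebra. In that case it factors through $P$.*

*Proof.* Suppose $\iota=\beta\alpha$ is such a factorization. A homomorphism $\phi$ from $A$ to a von Neumann algebra extends to a homomorphism $\bar\phi$ on $A^{**}$. Lift $\bar\phi\beta$ and compose with $\alpha$.

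Conversely, write $A^{**}$ as a quotient of the universal C\*-algebra on an infinite set of contractions, and lift $\iota$. The range of the lift lies in the subalgebra generated by a countably infinite set of the generators. This subalgebra is a copy of $P$, as one sees by sending the other generators to zero. ∎

**Corollary 2.2.** *If $A$ is separable and C\*-W\*-projective, then so is $M_n(A)$.*

*Proof.* The inclusion $M_n(A)\to M_n(A^{**})=M_n(A)^{**}$ factors through the projective algebra $M_n(P)$. ∎

**Proof of Theorem A.** Suppose $A$ is C\*-W\*-projective, and factor $\iota=\beta\alpha$ through $P$. The continuous map $R_n(P)\to R_n(A)$, $\gamma\mapsto\gamma\alpha$, is onto, since $\pi=(\bar\pi\beta)\alpha$. The space $R_n(P)$ is a countable product of closed balls. Hence its image $R_n(A)$ is a Peano continuum.

Conversely, suppose $R_1(A),\dots,R_N(A)$ are Peano continua. Let $\phi:A\to M$ be a homomorphism to a von Neumann algebra. We first join $\phi$ to zero through homomorphisms with finite-dimensional range.

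The weak closure of $\phi(A)$ has the form $\bigoplus_{n\le N}C(\Omega_n,M_n)$, with each $\Omega_n$ compact and totally disconnected. Thus $\phi$ corresponds to continuous maps $\Omega_n\to R_n(A)$. Choose successively finer finite clopen partitions of the spaces $\Omega_n$ such that each cell of the $k$-th partition has image of diameter at most $1/k$. Let $D_k$ be the finite-dimensional algebra of functions constant on those cells. Evaluating $\phi$ at one point of each cell gives a homomorphism $\phi^k:A\to D_k$ with $d(\phi^k,\phi)\le1/k$. Put $\phi^0=0$.

A Peano continuum is path connected. Moreover, for each $\varepsilon>0$ there is $\delta>0$ such that points at distance less than $\delta$ are joined by a path of diameter less than $\varepsilon$. Working cell by cell, we can therefore join $\phi^{k-1}$ to $\phi^k$ in $\operatorname{Hom}(A,D_k)$, by paths whose diameters tend to zero as $k\to\infty$. Concatenation gives a $d$-continuous path $(\phi^t)_{0\le t\le\infty}$ with
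$$\phi^0=0,\qquad \phi^\infty=\phi,\qquad \phi^t(A)\subset D_k\quad(t\le k).$$

Now take homomorphisms $\phi_i:A_i\to M$ with commuting ranges, where each $A_i$ is separable and subhomogeneous and satisfies the Peano condition. Construct $D_{i,k}$ and $\phi_i^t$ as above. The algebras $D_{1,k},\dots,D_{k,k}$ commute, so they generate a finite-dimensional algebra $F_k$, and $F_k\subset F_{k+1}$. By the theorem of Loring and Pedersen [LP], the AF telescope
$$T=\Big\{f\in C_0\big((0,\infty],\overline{\textstyle\bigcup_k F_k}\big): f(t)\in F_k\text{ whenever }t\le k\Big\}$$
is projective. Hence $\mathrm{ev}_\infty:T\to M$ lifts to a homomorphism $\Psi:T\to B$.

The formulas $\Phi_i(a)(t)=\phi_i^{\max(t-i,0)}(a)$ define homomorphisms $\Phi_i:A_i\to T$ with commuting ranges. The maps $\Psi\Phi_i$ are the required lifts. The case of a single homomorphism proves sufficiency in the first assertion. ∎

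The application in [HS1] concerns commuting order zero maps from $M_n$ to a von Neumann central sequence algebra. For countable families it extends as follows.

**Corollary 2.3.** *Let $S_1,S_2,\dots$ be separable subhomogeneous algebras with all $R_n(S_i)$ locally connected. Let $B\to M$ be a surjection onto a von Neumann algebra. Then completely positive contractive order zero maps $S_i\to M$ with commuting ranges lift to such maps $S_i\to B$ with commuting ranges.*

*Proof.* By [WZ], such a map on $S$ corresponds naturally to a homomorphism on $CS=C_0((0,1],S)$. The range of the homomorphism is generated by the range of the map. So it suffices to show that $R_n(CS)$ is a Peano continuum.

This space is contractible. Each of its elements has the form $\operatorname{Ad}u\circ\bigoplus_l\pi_l\circ\mathrm{ev}_{t_l}$, where $\sum_l n_l=n$, $\pi_l\in R_{n_l}(S)$ and $t_l\in[0,1]$. It is therefore a continuous image of a finite disjoint union of the compact locally connected spaces $U(n)\times\prod_l([0,1]\times R_{n_l}(S))$. Hence it is locally connected. ∎

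## 3. W\*-C\*-projectivity

A *W\*-quotient* is an algebra $Q=B/I$, where $B$ is a von Neumann algebra and $I$ is an ideal. We write $q$ for the quotient map. If $h\in I$ is positive and $t>0$, then $1_{[t,\infty)}(h)\in I$. Thus $I$ has an approximate unit of projections, and $K_0(I)$ is the Grothendieck group of the projections in matrices over $I$.

### 3.1. Three lemmas

The first lemma is known [HS1]. We include a short proof.

**Lemma 3.1.** *Every homomorphism $\phi$ from a finite-dimensional algebra $F$ to a W\*-quotient lifts.*

*Proof.* Lift $\phi\circ\mathrm{ev}_1$ to $\gamma:C_0((0,1],F)\to B$. Extend $\gamma$ through the bidual to bounded Borel functions, and put $\psi(x)=\gamma(1_{(1/2,1]}\otimes x)$. The function $1_{(1/2,1]}(t)-t$ is a bounded Borel multiple of $t-t^2$, and $\gamma((t-t^2)\otimes1)\in I$. Hence $q\psi(x)=q\gamma(t\otimes x)=\phi(x)$. ∎

In particular projections lift, so corners of W\*-quotients are W\*-quotients. If each $Q_k$ is a W\*-quotient, then so is $\prod Q_k/\bigoplus Q_k$.

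**Lemma 3.2.** *Let $w$ be a unitary in a W\*-quotient $Q$, with torsion class in $K_1(Q)$. Then $w=\exp(-2\pi\mathrm i k)$ for some self-adjoint $k\in Q$ with $\|k\|\le\frac12$.*

*Proof.* By Borel functional calculus it suffices to lift $w$ to a unitary. Polar decomposition gives a partial isometry $v$ lifting $w$, and both defect projections of $v$ lie in $I$. Apply the comparison theorem to these projections. It lets us extend $v$ to a lift that is an isometry on one central summand of $B$ and a coisometry on the complementary one. Treating the summands separately and taking adjoints, we may assume $v^*v=1$.

Put $e=1-vv^*$. The index map shows that $m[e]=0$ in $K_0(I)$ for some $m\ge1$. Thus $e^{\oplus m}\oplus r\sim r$ for some projection $r$ in a matrix algebra over $I$. Iterating this equivalence shows that $r$ dominates an infinite orthogonal sequence of copies of $e$. Therefore the projection $p=\sum_{j\ge0}v^jev^{*j}$ satisfies $p\precsim r$, and so $p\in I$. By the Wold decomposition, $v(1-p)+p$ is a unitary lift of $w$. ∎

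The next lemma cuts each edge of a graph at its midpoint.

**Lemma 3.3.** *Let $h_0,\dots,h_m$ be a partition of unity on a compact space $K$, with at most two functions nonzero at each point. Put $w_j=\min(1,2h_j)$. Let $\lambda:C(K)\to Q$ be a unital homomorphism to a W\*-quotient such that $K_1(\lambda)$ has torsion image. Then there are projections $p_0,\dots,p_m\in Q$ with*
$$\sum_jp_j=1,\qquad \lambda(w_j)p_j=p_j .$$

*Proof.* We have $D:=C^*(h_0,\dots,h_m)=C(G)$, where $G$ is a closed subset of the 1-skeleton of the standard simplex. Its coordinates $t_j$ correspond to the $h_j$. For $i<j$, define a unitary $u_{ij}\in D$ to be $\exp(2\pi\mathrm i t_j)$ on the edge $ij$ and $1$ elsewhere. By Stone–Weierstrass, $D_{ij}=C^*(u_{ij}-1)$ is the ideal of functions vanishing off the open edge $ij$.

By Lemma 3.2, write $\lambda(u_{ij})=\exp(-2\pi\mathrm i k_{ij})$ with $\|k_{ij}\|\le\frac12$. Then $k_{ij}$ commutes with $\lambda(D_{ij})$. On $[-\frac12,\frac12]$ the function $\exp(-2\pi\mathrm i s)-1$ vanishes only at zero. Hence $\lambda(e_\nu)k_{ij}\to k_{ij}$ for an approximate unit $(e_\nu)$ of $D_{ij}$. It follows that the $k_{ij}$ for different edges are orthogonal. Also, for $f\in D$,
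$$\lambda(f)k_{ij}=\lim_\nu\lambda(fe_\nu)k_{ij}=\lim_\nu k_{ij}\lambda(e_\nu f)=k_{ij}\lambda(f).$$
So $\lambda(D)$ and the $k_{ij}$ generate a commutative C\*-algebra. In it, put
$$p_j=\lambda(h_j)+\sum_{i<j}k_{ij}-\sum_{l>j}k_{jl}.$$
These elements sum to $1$.

Let $\chi$ be a character of this algebra, lying over $t\in G$. Then $\chi(k_{ij})=0$ unless $t$ is in the open edge $ij$. If $t$ is a vertex, then $\chi(p_j)=t_j\in\{0,1\}$ for all $j$. If $t$ is in the open edge $ij$, with $i<j$, then
$$\chi(p_j)=t_j+\chi(k_{ij})\in\mathbb Z\cap(-\tfrac12,\tfrac32),\qquad \chi(p_i)=1-\chi(p_j),$$
and $\chi$ kills the other $p_l$. In all cases $\chi(p_l)\in\{0,1\}$, and $\chi(p_l)=1$ forces $t_l\ge\frac12$. The lemma follows. ∎

### 3.2. Approximation

For a linear contraction $\sigma:A\to Q$, let $\operatorname{fd}(\sigma)$ be its $d$-distance from the homomorphisms $A\to Q$ with finite-dimensional range.

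Suppose linear contractions $\sigma_k:A\to Q_k$ into W\*-quotients induce a homomorphism $\sigma:A\to\prod Q_k/\bigoplus Q_k$. Then
$$\limsup_k\operatorname{fd}(\sigma_k)\le\operatorname{fd}(\sigma).\tag{1}$$
Indeed, by Lemma 3.1 a homomorphism $\theta$ into this quotient with finite-dimensional range is induced by homomorphisms $\theta_k:A\to Q_k$ with finite-dimensional range. Since $\|a_j\|\to0$, we have $\limsup_k d(\sigma_k,\theta_k)=d(\sigma,\theta)$.

If $C_0(X,M_n)$ is an ideal in a quotient of $A$, evaluation at $x\in X$ extends to a representation $\pi_x:A\to M_n$. The map $x\mapsto\pi_x$ is continuous.

**Lemma 3.4.** *Suppose $A$ is separable and satisfies B(b), and $C_0(X,M_n)$ is an ideal in a quotient of $A$. Then $X$ and $X\cup\{\infty\}$ have dimension at most one.*

*Proof.* For compact $Y\subset X$, the representations $\pi_y$ give a surjection $A\to C(Y,M_n)$. So $K^1(Y)$ is torsion. Let $u:Y\to\mathbb T$ be continuous. Taking determinants shows that some power of $u$ has a continuous logarithm. Then $u$ is the product of an exponential and a locally constant function, so $u$ also has a continuous logarithm. By Tietze's theorem, $u$ extends over every larger compact subset of $X$.

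The characterization of dimension by extension of maps to spheres now gives $\dim Y\le1$ for every compact $Y\subset X$. The countable closed sum theorem finishes the proof. For both theorems see [En]. ∎

**Proposition 3.5.** *Let $A$ be as in Theorem B and satisfy (b). Then $\operatorname{fd}(\phi)=0$ for every homomorphism $\phi$ from $A$ to a W\*-quotient.*

*Proof.* Suppose that $\operatorname{fd}(\phi)\ge\varepsilon>0$ for some such $\phi$. Call an ideal $J$ *bad* if some homomorphism $\phi$ from $A$ to a W\*-quotient vanishes on $J$ and has $\operatorname{fd}(\phi)\ge\varepsilon$. By (1), the closed union of an increasing sequence of bad ideals is bad. Separability and Zorn's lemma give a maximal bad ideal $J$, with witness $\phi:A\to Q$. Clearly $J\ne A$.

The spectrum of $A/J$ is a Baire space. It is the union over $n$ of the closed sets of representations of dimension at most $n$. So $A/J$ has a nonzero subhomogeneous ideal, and hence a nonzero homogeneous ideal. Homogeneous algebras are locally trivial, so there is an ideal $J'\supsetneq J$ with $J'/J\cong C_0(X,M_n)$. We show that $J'$ is bad, which is a contradiction. We regard $\phi$ also as a map on $A/J$.

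Put $K=X\cup\{\infty\}$, and choose $g\in C(K)_+$ vanishing only at $\infty$. Let $\lambda:C(K)\to Q$ be the unital homomorphism with $\lambda(f)=\phi(f\otimes e_{11})$ for $f\in C_0(X)$. It factors through $(A/J)^+$, so $K_1(\lambda)$ has torsion image.

Fix $\eta>0$. Cover $K$ by $U_0=\{g<\eta\}$ and nonempty open sets $U_1,\dots,U_m\subset X$ on each of which $x\mapsto\pi_x$ has $d$-oscillation at most $\eta$. For $j\ge1$ choose a point of $U_j$, and let $\pi_j$ be the corresponding representation. By Lemma 3.4 there is a subordinate partition of unity $h_0,\dots,h_m$ with at most two functions nonzero at each point. Take $w_j$ and $p_j$ from Lemma 3.3, and put
$$v_{js}=\phi(w_j\otimes e_{s1})p_j\qquad(1\le j\le m,\ 1\le s\le n).$$
Then $v_{ir}^*v_{js}=\delta_{ij}\delta_{rs}p_j$. Therefore
$$p=\sum_{j,s}v_{js}v_{js}^*,\qquad \theta(a)=\sum_{j,r,s}\pi_j(a)_{rs}\,v_{jr}v_{js}^*$$
define a projection $p$ and a homomorphism $\theta:A\to pQp$ with finite-dimensional range.

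We need two estimates. First,
$$\phi(a)p-\theta(a)=\sum_{j,s}\phi(c_{js})v_{js}^*,\qquad c_{js}(x)=w_j(x)\big(\pi_x(a)-\pi_j(a)\big)e_{s1}.$$
If $a$ is one of the elements $a_l$, then
$$\sum_{j,s}c_{js}(x)c_{js}(x)^*=\sum_{j\ge1}w_j(x)^2\big(\pi_x(a)-\pi_j(a)\big)^2\le2\eta^2 .$$
The Cauchy–Schwarz inequality gives
$$\|\phi(a_l)p-\theta(a_l)\|\le\sqrt2\,\eta\qquad\text{for all }l.\tag{2}$$

Second, let $E_{rs}=\phi^{**}(1_X\otimes e_{rs})\in Q^{**}$. Then $v_{js}=E_{s1}p_j$, so $p=\sum_sE_{s1}(1-p_0)E_{1s}$. Also $\phi(g\otimes1)=\sum_sE_{s1}\lambda(g)E_{1s}$. Since $\|\lambda(g)p_0\|=\|\lambda(gw_0)p_0\|\le\eta$, we obtain
$$\|\phi(g\otimes1)(1-p)\|=\Big\|\sum_sE_{s1}\lambda(g)p_0E_{1s}\Big\|\le n\eta.\tag{3}$$

Carry this out with $\eta=1/k$, obtaining $p^{(k)}$ and $\theta_k$. Let $\sigma_k$ be the compression of $\phi$ to $Q_k=(1-p^{(k)})Q(1-p^{(k)})$. By (2), the projections $p^{(k)}$ asymptotically commute with $\phi(A)$, and $d(\phi,\theta_k+\sigma_k)\le3/k$. Thus $(\sigma_k)$ induces a homomorphism $\sigma:A\to\prod Q_k/\bigoplus Q_k$, and
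$$\varepsilon\le\operatorname{fd}(\phi)\le\operatorname{fd}(\sigma_k)+3/k .$$
By (1), $\operatorname{fd}(\sigma)\ge\varepsilon$. The map $\sigma$ vanishes on $J$. By (3) it also kills $g\otimes1$, which generates the ideal $J'/J$. So $J'$ is bad. ∎

### 3.3. From approximation to exact lifting

The next argument patches lifts along quasicentral projections, an idea familiar from proofs of the Brown–Douglas–Fillmore theorem such as [FR].

**Proposition 3.6.** *Let $A$ be separable. If $\operatorname{fd}(\phi)=0$ for every homomorphism $\phi$ from $A$ to a W\*-quotient, then $A$ is W\*-C\*-projective.*

*Proof.* For each $\varepsilon>0$ there is $\delta=\delta(\varepsilon)\in(0,\varepsilon)$ with the following property.

> If $\psi:A\to B$ is a homomorphism to a von Neumann algebra and $e\in B$ is a projection with $\sup_j\|[e,\psi(a_j)]\|\le\delta$, then some homomorphism $\gamma:A\to eBe$ satisfies $d(\gamma,e\psi(\cdot)e)<\varepsilon$.

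Otherwise, the compressions from a sequence of counterexamples would contradict (1).

*Claim.* Let $\psi,\theta:A\to B$ be homomorphisms, with $\theta(A)$ finite-dimensional and $d(q\psi,q\theta)<\delta(\varepsilon)$. Then there is a homomorphism $\psi':A\to B$ with $q\psi'=q\theta$ and $d(\psi,\psi')\le3\varepsilon$.

Put $b_j=\psi(a_j)-\theta(a_j)$. Choose $y_j\in I$, all but finitely many zero, with $\sup_j\|b_j-y_j\|<\delta$. Let $G$ be a finite group of unitaries spanning $\theta(A)+\mathbb C1$, and put
$$h=\sum_{u\in G}\sum_j uy_j^*y_ju^*,\qquad e=1_{[t,\infty)}(h)\in I\quad(t>0).$$
Then $e$ commutes with $\theta(A)$, and $\|y_j(1-e)\|^2\le t$. For small $t$ we get $\|b_j(1-e)\|\le\delta$ for all $j$. Since $b_j$ is self-adjoint, $\|[e,\psi(a_j)]\|=\|[e,b_j]\|\le\delta$.

Take $\gamma$ as above and set $\psi'=\gamma+(1-e)\theta$. Then $q\psi'=q\theta$, and
$$\psi(a_j)-\psi'(a_j)=\big(e\psi(a_j)e-\gamma(a_j)\big)+(b_j-eb_je)$$
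has norm at most $\varepsilon+2\delta$. This proves the claim.

Now let $\phi:A\to B/I$ be a homomorphism. Choose decreasing numbers $0<\delta_k\le\delta(2^{-k})$. By the hypothesis and Lemma 3.1, there are homomorphisms $\theta_k:A\to B$ with finite-dimensional range and $d(q\theta_k,\phi)<\delta_k/2$. Starting from $\psi_1=\theta_1$, the claim gives homomorphisms $\psi_k$ with
$$q\psi_k=q\theta_k,\qquad d(\psi_k,\psi_{k+1})\le3\cdot2^{-k}.$$
Their limit lifts $\phi$. ∎

### 3.4. Proof of Theorem B

**(b)⇒(a).** Combine Propositions 3.5 and 3.6.

**(a)⇒(b).** Suppose $K_1(A/J)$ is not torsion. Then it has a nonzero homomorphism $\kappa$ to $\mathbb Q$. Let $I_0$ be the stabilization of the universal UHF algebra, so that $K_0(I_0)=\mathbb Q$. Separable type I algebras satisfy the universal coefficient theorem [RS]. Hence there is an extension, with Busby map $\beta_0:A/J\to\mathcal M(I_0)/I_0$, whose index map is $\kappa$.

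Represent $I_0$ nondegenerately with weak closure the hyperfinite II$_\infty$ factor $B$. Let $I\subset B$ be the ideal generated by the finite projections. Then $\mathcal M(I_0)\subset B$ and $I_0\subset I$, and the trace shows that $K_0(I_0)\to K_0(I)$ is injective. By naturality of the index map, the induced homomorphism $\beta:A/J\to B/I$ is nonzero on $K_1$.

Suppose the composite $A\to B/I$ had a lift $\psi$. The algebra $A^{**}$ is finite of type I, as one sees by disintegrating the cyclic representations of $A$. So $B_0=\psi(A)''$ is finite. Every matrix over $B_0$ is then a unitary times its absolute value. Hence every unitary matrix over $q(B_0)$ lifts to a unitary, which is an exponential. Thus $K_1(q(B_0))=0$. But $\beta$ takes values in $q(B_0)$, a contradiction.

**(b)⇒(c).** The space $X_n(A)$ is the spectrum of an $n$-homogeneous ideal in a quotient of $A$. Apply local triviality, Lemma 3.4 and the countable sum theorem.

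**(c)⇒(d).** By [Br, Theorem 3.9], the stable rank of $A$ is $\sup_n\lceil(2n-1+d_n)/2n\rceil$. Here $d_n=\dim X_n(A)$, and $d_n=0$ if that space is empty.

**(d)⇒(b).** Invertibles are dense in each $M_k(A^+)$. So every invertible in $M_k((A/J)^+)$ is close to, and hence homotopic to, the image of an invertible. Thus $K_1(A)\to K_1(A/J)$ is onto. ∎

## 4. W\*-W\*-projectivity

In Theorem C, (a)⇒(b) holds because tracial ultraproducts are von Neumann algebras, and (b)⇒(c) is trivial. We prove (c)⇒(a).

Let $q:B\to M$ be a surjection of von Neumann algebras, with kernel $I$. It is not assumed to be normal. Write $A=P/L$, and fix a positive contraction $h$ generating the ideal $L$. Given $\phi:A\to M$, lift the composite $P\to A\to M$ to $\alpha:P\to B$. Then $\alpha(h)\in I$. We must find a homomorphism
$$\beta:P\to B\qquad\text{with}\qquad\beta(h)=0,\quad q\beta=q\alpha.\tag{4}$$
The decomposition of $B$ into finite and properly infinite summands also splits $M$ and $q$. We treat the two cases separately.

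### 4.1. The properly infinite case

This case needs no hypothesis on the separable algebra $A$. Takemoto [Tm] proved that $q$ is normal if $B$ is properly infinite with separable predual. We need a statement that holds without a size restriction.

**Proposition 4.1.** *If $B$ is properly infinite and $p_1,p_2,\dots\in I$ are orthogonal projections, then $p=\sum_np_n\in I$.*

*Proof.* Choose isometries $s_n\in B$ with orthogonal ranges. Put $f_n=q(s_ns_n^*)$ and $f=\sum_nf_n\in M$. Lift $f$ to a projection $F$. Lifting successively in corners, we find orthogonal projections $F_n\le F$ with $q(F_n)=f_n$. The right support $g_n$ of $F_ns_n$ satisfies $g_n\precsim F_n$. It dominates $s_n^*F_ns_n$, so $q(g_n)=1$.

By comparison, there is a central projection $z_n$ with
$$z_n(1-g_n)\precsim z_ng_n,\qquad(1-z_n)g_n\precsim(1-z_n)(1-g_n).$$
The second relation gives $1-z_n\in I$. The first gives $z_n\precsim z_ng_n\oplus z_ng_n$. If $z\le z_n$ is central and $zg_n$ is finite, it follows that $z$ is finite, so $z=0$. Thus $z_ng_n$ is properly infinite or zero, and therefore $z_n\precsim z_ng_n\precsim F_n$.

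Replacing $z_n$ by $z_1\cdots z_n$, we may assume that the $z_n$ decrease to a projection $z_\infty$. We still have $1-z_n\in I$ and $z_n\precsim F_n$. Choose $t_n\in B$ with $t_n^*t_n=z_n$ and $t_nt_n^*\le F_n$. The projections
$$r_n=(z_n-z_{n+1})+z_\infty p_n\le z_n$$
are orthogonal and lie in $I$. So $W=\sum_nt_nr_n$ converges strongly to a partial isometry, and
$$FW=W,\qquad F_nW=t_nr_n\in I,\qquad W^*W=z_1-z_\infty+z_\infty p\ge z_1p .$$
Thus $f_nq(W)=0$ for all $n$. Since $f=\sum_n f_n$ in $M$, we get $q(W)=fq(W)=0$. Hence $z_1p\in I$, and so $p\in I$. ∎

Now let $c$ be a strictly positive element of the separable algebra $\alpha(P)\cap I$, and let $e$ be its support projection. Then $e$ is a countable sum of spectral projections of $c$ that lie in $I$, so $e\in I$. Since $\alpha(P)\cap I$ is an ideal of $\alpha(P)$, the projection $e$ commutes with $\alpha(P)$. Therefore $\beta=(1-e)\alpha$ satisfies (4).

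### 4.2. The finite case

Let $B$ be a finite von Neumann algebra, with centre $Z$ and centre-valued trace $E$. For homomorphisms $\gamma,\gamma':P\to B$ put
$$\Delta(\gamma,\gamma')=\sum_j2^{-j}E\big(|\gamma(x_j)-\gamma'(x_j)|^2\big),\qquad d_2(\gamma,\gamma')=\|\Delta(\gamma,\gamma')\|^{1/2}.$$
Equivalently,
$$d_2(\gamma,\gamma')^2=\sup_\tau\sum_j2^{-j}\|\gamma(x_j)-\gamma'(x_j)\|_{2,\tau}^2,$$
where $\tau$ runs over the normal tracial states. The unit ball of $B$ is complete for these seminorms, and they induce its σ-strong\* topology. Hence $d_2$ is a complete metric on $\operatorname{Hom}(P,B)$, and $d_2$-convergence implies pointwise σ-strong\* convergence.

**Lemma 4.2.** *Assume C(c). For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $B$ is finite and $\gamma:P\to B$ satisfies $\|E\gamma(h)\|\le\delta$, then some $\beta:P\to B$ satisfies $\beta(h)=0$ and $d_2(\gamma,\beta)\le\varepsilon$.*

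*Proof.* The statement holds for factors. Otherwise there are counterexamples $\gamma_k:P\to N_k$, for a fixed $\varepsilon$, with $\tau_k\gamma_k(h)\to0$. The induced map to the ultraproduct kills $h$, so it factors through $A$. By (c) it has a lift $(\beta_k)$ with $\beta_k(h)=0$. Then $\lim_\omega d_2(\gamma_k,\beta_k)=0$, a contradiction. Fix $\delta_0(\varepsilon)\in(0,\varepsilon)$ that gives $d_2(\gamma,\beta)<\varepsilon$ for factors.

Now let $B$ be finite, suppose $\|E\gamma(h)\|\le\delta_0(\varepsilon)$, and let $\eta>0$. We claim that some $\gamma':P\to B$ satisfies
$$d_2(\gamma,\gamma')\le\varepsilon,\qquad\|E\gamma'(h)\|\le\eta.\tag{5}$$

Write $Z=C(\Omega)$. For $t\in\Omega$, the quotient $B_t=B/\{b:E(b^*b)(t)=0\}$ is a finite factor, with trace induced by $E(\cdot)(t)$. This is the classical theorem of Wright, Feldman and Sakai; see [Ts]. Apply the factor case in $B_t$, and use projectivity of $P$ to lift the result to $\gamma_t:P\to B$. Then $E\gamma_t(h)(t)=0$ and $\Delta(\gamma,\gamma_t)(t)<\varepsilon^2$.

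On a clopen neighbourhood of $t$ we therefore have $E\gamma_t(h)<\eta$ and $\Delta(\gamma,\gamma_t)<\varepsilon^2$. Choose a finite clopen partition of $\Omega$ subordinate to these neighbourhoods. Gluing the corresponding maps $\gamma_t$ along its central projections gives (5).

Finally take $\delta=\delta_0(\varepsilon/2)$. Starting from $\gamma_1=\gamma$, repeated use of (5) gives homomorphisms $\gamma_k$ with
$$\|E\gamma_k(h)\|\le\delta_0(2^{-k}\varepsilon),\qquad d_2(\gamma_k,\gamma_{k+1})\le2^{-k}\varepsilon.$$
Their limit $\beta$ satisfies $d_2(\gamma,\beta)\le\varepsilon$ and $E\beta(h)=0$. So $\beta(h)=0$. ∎

We return to (4), with $B$ finite. For positive $y\in B$,
$$y\in I\iff E(y)\in I.\tag{6}$$
Indeed, by Dixmier's approximation theorem $E(y)$ is a norm limit of convex combinations of unitary conjugates of $y$. This proves the forward implication. It also shows that $\tau q(y)=\tau q(E(y))$ for every tracial state $\tau$ on $M$. Every element of $B$ is a unitary times its absolute value, so every isometry in $M$ is unitary. Thus $M$ is a finite von Neumann algebra, and its tracial states form a faithful family. This proves the reverse implication.

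By (6), $c=E\alpha(h)$ lies in $I\cap Z$. Choose $\delta_1>\delta_2>\cdots$ tending to zero such that $\delta_m$ works for $\varepsilon=1/m$ in Lemma 4.2. Consider the central projections
$$z_0=1_{(\delta_1,\infty)}(c),\qquad z_m=1_{(\delta_{m+1},\delta_m]}(c)\quad(m\ge1),\qquad z_\infty=1_{\{0\}}(c).$$
They sum to $1$, and $z_m\in I$ for all finite $m$.

For $1\le m<\infty$, Lemma 4.2 gives $\beta_m:P\to Bz_m$ with $\beta_m(h)=0$ and $d_2(z_m\alpha,\beta_m)\le1/m$. Put $\beta_0=0$ and $\beta_\infty=z_\infty\alpha$. Faithfulness of $E$ gives $\beta_\infty(h)=0$. So the direct sum $\beta$ of all these maps kills $h$.

We have $z_\infty\Delta(\alpha,\beta)=0$, and $\|z_m\Delta(\alpha,\beta)\|\le m^{-2}$ for $m\ge1$. Hence
$$\Delta(\alpha,\beta)=\sum_{0\le m<\infty}z_m\Delta(\alpha,\beta)$$
is a norm convergent sum of elements of $I$. By (6), $\alpha(x_j)-\beta(x_j)\in I$ for every $j$. Thus $\beta$ satisfies (4), and Theorem C is proved. ∎

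### 4.3. Proof of Corollary D

If $A$ has no tracial states, every homomorphism from $A$ to a tracial ultraproduct is zero, so C(c) holds.

For the other assertions we use two results from [HS2, Section 3]. They concern a separable unital algebra $D$ and stability in the unital category.

- If $D$ is type I and has a character, then it is stable for finite factors.
- If $D$ is nuclear and has a tracial state, then stability for finite factors is equivalent to stability for matrix algebras. Both are equivalent to the condition that every tracial state is a pointwise limit $\lim_n\mathrm{tr}_n\circ\rho_n$, with unital homomorphisms $\rho_n:D\to M_n$ defined for all large $n$.

Condition C(c) for $A$ is equivalent to unital stability of $A^+$ for finite factors. The type I assertion follows at once.

For nuclear $A$, the trace condition on $A^+$ restricts to the one in the corollary. Conversely, let $\chi$ be the canonical character of $A^+$. Any other tracial state on $A^+$ is a convex combination of $\chi$ and the extension of a tracial state on $A$. Direct sums of copies of $\chi$ and of the unitized approximating representations then approximate it in every sufficiently large dimension.

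Finally, $C^*(\Gamma)$ is the unitization of its augmentation ideal, and it is nuclear when $\Gamma$ is amenable. Its unital stability for matrix algebras is exactly Hilbert–Schmidt stability of $\Gamma$. ∎
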